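\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amssymb,amsmath,enumerate,latexsym,array}
\newcommand{\ep}{\varepsilon}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sto}{\stackrel{*}{\to}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newtheorem{example}{Example}[section]
\newtheorem{Def}[example]{Definition}
\newtheorem{rem}[example]{Remark}
\newtheorem{prop}[example]{Proposition}
\newtheorem{cor}[example]{Corollary}
\newtheorem{thm}[example]{Theorem}
\newtheorem{lem}[example]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof} }{\hfill $\Box$ \medskip}

\begin{document}

\title{Using Kan extensions to embed computable actions\\
in groups with finite complete rewriting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every computable action of a finitely generated free group $F$ is shown
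to be part of a coset action which, as a Kan extension, has a finite
complete rewrite system. It follows that a subgroup $H$ of $F$ has
solvable membership problem if and only if the double $F*_HF$ embeds in
a group with a finite complete rewriting system. It also follows that
the word problem of a group with such a system can be as hard as any
decidable problem.
\end{abstract}

\section{Introduction}

This paper shows that finite complete rewriting systems for groups can
carry out arbitrary computations. The setting is that of Brown and
Heyworth \cite{BH}, who compute Kan extensions of actions by rewriting
terms $x|w$. Their completion procedure need not stop, and one would
like to know which actions finite complete systems are able to describe.
Such a system solves the word problem, but Squier \cite{Sq} showed that
a solvable word problem is not enough to provide one. We therefore ask
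the question up to embedding.

We start from a finitely generated free group $F$ acting on $\bN$ by
computable permutations. The main result, Theorem \ref{main}, constructs
\begin{itemize}
\item a group $E$ containing $F$, and a finitely generated subgroup $J$
of $E$;
\item a finite complete rewrite system for the action of $E$ on the
cosets of $J$, an action which contains the given one;
\item a torsion-free group $\widehat E$ with a finite complete rewriting
system, in which $F$ permutes a free family of elements by conjugation
exactly as it permutes $\bN$.
\end{itemize}
Among the consequences are the following.
\begin{enumerate}[i)]
\item A subgroup $H$ of $F$ has solvable membership problem if and only
if $F*_HF$ embeds in a group with a finite complete rewriting system.
\item A group $F/N$ has solvable word problem if and only if $F*_NF$
embeds in such a group.
\item Every decidable language reduces in linear time to the word
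problem of such a group.
\end{enumerate}

The first two statements are the analogue for rewriting of the central
step in Higman's embedding theorem \cite{Hi}, which embeds $F*_HF$ in a
finitely presented group when $H$ is recursively enumerable. We do not
obtain an analogue of his last step. In particular we do not prove that
$F/N$ itself embeds in a group with a finite complete rewriting system.

For monoids, Bauer and Otto \cite{BO} showed that a finite complete
system is compatible with a very hard word problem. We know of no
earlier result like (iii) for groups. Hermiller and
Mart\'{\i}nez-P\'erez \cite{HMP} obtain a wide range of Dehn functions
in the larger classes of stackable and autostackable groups. Finite
complete systems for graphs of groups are constructed by Hermiller and
Meier \cite{HM} and by Gray and Linton \cite{GL}. When $H$ is not
finitely generated, however, $F*_HF$ is not finitely presented
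\cite{Ba}, and an embedding is the most that can be asked. Groups with
solvable word problem are now known to embed in groups of type
$F_\infty$ \cite{OA}. That property follows from the existence of a
finite complete system \cite{Br}, but does not itself supply one.

The encoding of a machine by HNN extensions goes back to Boone
\cite{Bo}, and ours is close to the modular machines of \cite{AC} and
the $S$-machines of \cite{SBR}. We also use Conway's arithmetic of
residues \cite{Co}, machines which halt from every configuration
\cite{Da,KMS}, and Bennett's method of erasing an input \cite{Be}. The
new point is an encoding for which rewriting terminates on every word
and in every order of reduction. This includes words with inverse
letters which describe no configuration of the machine.

\section{Rewrite Systems for Cosets}

In this section we recall the case of \cite{BH} that we need, and show
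how to pass from a system for cosets to a system for a group.
Throughout, $\ep$ and $\delta$ range over $\{1,-1\}$, and $1$ is the
empty word.

Let $\Sigma$ be a finite set of generators together with their formal
inverses. Let $R_P$ be a finite complete rewriting system on $\Sigma$
which includes the \textbf{cancellations} $zz^{-1}\to1$ for
$z\in\Sigma$. It presents a group $E$. If $J$ is a subgroup of $E$, the
Kan extension of the trivial action of $J$ on a point $x$, along the
inclusion of $J$, is the action of $E$ on the set $J\backslash E$ of
right cosets.

\begin{Def}
A \textbf{term} is an expression $x|w$ with $w\in\Sigma^*$. A
\textbf{coset system} is a pair $R=(R_T,R_P)$, where $R_T$ is a finite
set of \textbf{tagged rules} $x|l\to x|r$ with $l$ non-empty. A term is
reduced either by a \textbf{tagged step} $x|lw\to x|rw$, or by applying
a rule of $R_P$ anywhere to the right of the separator. The system is
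\textbf{complete} if this reduction is Noetherian and confluent.
\end{Def}

Let $J$ be generated by the elements $lr^{-1}$, one for each tagged
rule. Every word $w$ is equal in $E$ to $l(l^{-1}w)$. Hence $x|w$ and
$x|w'$ are equivalent under $R$ exactly when $Jw=Jw'$. A Noetherian
system is complete if the critical pairs arising from overlaps of its
rules resolve \cite[Section 6]{BH}.

Now form the HNN extension
$$\widehat E:=\lan\, E,\,t \mid tj=jt \ \ (j\in J)\,\ran .$$

\begin{lem}\label{semi}
The elements $t_{Jw}:=w^{-1}tw$, for $Jw\in J\backslash E$, freely
generate a normal subgroup of $\widehat E$, and $\widehat E$ is the
semidirect product of this subgroup with $E$.
\end{lem}

\begin{proof}
The semidirect product is presented over $E$ by generators $t_{Jw}$ and
relations $v^{-1}t_{Jw}v=t_{Jwv}$. Eliminating all these generators
except $t=t_J$ leaves the relations of $\widehat E$.
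\end{proof}

\begin{prop}\label{hnn}
If $(R_T,R_P)$ is complete, then $\widehat E$ has a finite complete
rewriting system. It consists of $R_P$, the cancellations
$t^\delta t^{-\delta}\to1$, and the rules
$$t^\delta\, l\ \to\ l\,r^{-1}\,t^\delta\, r
\qquad\text{for each tagged rule } x|l\to x|r .$$
\end{prop}

\begin{proof}
The new rules say that $t$ is invertible and commutes with each
$lr^{-1}$, so the system presents $\widehat E$.

No rule increases the number of letters $t^{\pm1}$, so in an infinite
reduction this number would eventually be constant. Write a word as
$w_0t^{\delta_1}w_1\cdots t^{\delta_n}w_n$ with $w_i\in\Sigma^*$. A step
which preserves $n$ reduces one of the terms $x|w_i$ and leaves
$w_{i+1},\ldots,w_n$ unchanged. So $w_n$ changes only finitely often.
After that $w_{n-1}$ changes only finitely often, and so on. Thus the
system is Noetherian.

Overlaps within $R_P$, and between two cancellations of $t$, resolve.
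The overlap on $t^{-\delta}t^\delta l$ resolves because
$$t^{-\delta}\,l\,r^{-1}t^\delta r\ \to\
l\,r^{-1}t^{-\delta}\,r\,r^{-1}t^\delta r\ \sto\ l .$$
Every other overlap is on a word $t^\delta w$ with $w\in\Sigma^*$, and
corresponds to an overlap on the term $x|w$. A reduction
$x|w\sto x|w'$ lifts to a reduction $t^\delta w\sto v\,t^\delta w'$
with $vw'=w$ in $E$. By confluence of $R$, the two sides of the critical
pair therefore reduce to $v_1t^\delta w'$ and $v_2t^\delta w'$ with
$v_1=v_2$ in $E$. These have a common reduct since $R_P$ is complete.
\end{proof}

\section{Residue Machines}

Our machines hold one integer. At each step they read its residue modulo
some number and replace it by another integer.

\begin{Def}
A \textbf{residue machine} consists of a finite set $S$ of states, a
permutation $\sigma$ of $S$, a function $\beta:S\to\bZ$, a set of
\textbf{exit states}, and a function $\nu$ from the exit states to $S$.
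There are disjoint sets $I_1,I_2$ of \textbf{initial states} and four
further \textbf{final states} $f_1,f_2,g_1,g_2$. We require that
\begin{enumerate}[i)]
\item $\sigma$ fixes every initial and every final state;
\item each initial state $i$ is an exit state, has $\beta(i)=1$, and is
not a value of $\nu$;
\item no final state is an exit state, and $\beta(g_1)=\beta(g_2)=0$.
\end{enumerate}
\end{Def}

For $n\in\bZ$ define $\beta_n(s)$ by $\beta_0(s)=0$ and
$\beta_{n+1}(s)=\beta_n(s)+\beta(\sigma^ns)$. A \textbf{configuration}
is a pair $(s,n)\in S\times\bZ$. If $\sigma^ns$ is an exit state, the
next configuration is
$$(\,\nu(\sigma^ns),\ \beta_n(s)\,),$$
and otherwise the machine halts. The machine is \textbf{mortal} if it
has no infinite run, whatever the starting configuration.

\begin{example}\label{cycles}\emph{
Three kinds of cycle of $\sigma$ will be used. All their states are exit
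states, and each cycle is meant to be entered at its state $s_0$.
\begin{enumerate}[i)]
\item A cycle $(s_0\ \ldots\ s_{p-1})$ with $\beta=1$ throughout
\emph{tests} $n$ modulo $p$. It leaves $n$ unchanged and exits from
$s_{n \bmod p}$.
\item A fixed state $s_0$ with $\beta(s_0)=p$ \emph{multiplies} $n$ by
$p$.
\item A cycle $(s_0\ \ldots\ s_{p-1})$ with $\beta(s_{p-1})=1$ and
$\beta=0$ elsewhere \emph{divides}, replacing $n$ by
$\lfloor n/p\rfloor$.
\end{enumerate}}
\end{example}

A counter machine has finitely many registers holding natural numbers.
Its instructions increment a register, decrement a register if it is
non-zero and branch accordingly, or stop. Every computable function is
computed by such a machine \cite{Mi}. The next lemma is well known
(compare \cite{Da,KMS}), and we include its short proof.

\begin{lem}\label{counter}
Every computable function $\rho:\bN\to\bN$ is computed by a counter
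machine which stops when started at any instruction with any register
contents. Started normally with $n$ in a register $X$ and the other
registers zero, it stops with $\rho(n)$ in $X$ and the others zero.
\end{lem}

\begin{proof}
Let $D$ be any counter machine computing $\rho$. Add new registers
$X,T,C,U$ and use the following program.
\begin{enumerate}
\item Clear $C$, $U$ and the registers of $D$.
\item Using $U$ as temporary storage, copy $X$ to the input register of
$D$ and copy $T$ to $C$.
\item Run $D$, decrementing $C$ before each instruction. If $C$ is found
to be zero, increment $T$ and return to stage 1.
\item When $D$ stops, clear $X$, move the output to $X$, clear the other
registers and stop.
\end{enumerate}
Each loop within a stage decrements a register which that loop does not
increment. So from any configuration the program stops or reaches the
beginning of stage 1. From there, each pass which does not stop
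preserves $X$ and increases $T$. Eventually $D$ is given enough time to
finish.
\end{proof}

\begin{prop}\label{machine}
Let $\rho_1,\ldots,\rho_m:\bN\to\bN$ be computable, and let
$u_1,\ldots,u_m\in\{1,2\}$. There is a mortal residue machine with
distinct initial states $i_j\in I_{u_j}$ such that, for all $j$ and $n$,
the run from $(i_j,2^n)$ reaches $(f_{3-u_j},2^{\rho_j(n)})$.
\end{prop}

\begin{proof}
Take a program from Lemma \ref{counter} for each $\rho_j$. Assign
distinct primes to its registers, with $2$ assigned to $X$, and let $q$
be one further prime. A non-zero integer represents the register
contents given by the exponents of these primes.

Translate each instruction into cycles from Example \ref{cycles}. Begin
with a \emph{guard}, which tests modulo $q$ and exits to $g_1$ if the
residue is zero. For the other residues continue as follows. An
increment multiplies by the prime $p$ of its register. A decrement tests
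modulo $p$, and then divides by $p$ if the residue is zero. These cycles
exit to the guard of the appropriate next instruction. A stop
instruction of the $j$th program exits from its guard to $f_{3-u_j}$.
Finally let $i_j$ exit to the first guard of the $j$th program. The run
from $(i_j,2^n)$ is then as stated.

From any configuration, at most three steps lead to a final state or to
the entrance of a guard. If the integer held there is divisible by $q$,
the machine halts after one more step. Otherwise it is non-zero and
remains prime to $q$, and the run follows a run of the counter machine,
which stops.
\end{proof}

\section{The Group of a Residue Machine}

Fix a residue machine. Let $B$ be the free group on the \textbf{tape
letters} $a,b,c,y$ and $e_s$ for $s\in S$. Let $\phi$ be the
automorphism of $B$ which fixes $a,b,c,y$ and satisfies
$$\phi(e_{f_u})=e_{f_u}c\quad(u=1,2),\qquad
\phi(e_s)=e_{\sigma s}\,b^{\beta(s)}\quad(s\neq f_1,f_2).$$
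Thus
\begin{equation}\label{phin}
\phi^n(e_s)=e_{\sigma^ns}\,b^{\beta_n(s)}\qquad
(n\in\bZ,\ s\neq f_1,f_2).
\end{equation}
For an exit state $s$, put $\bar\nu s:=g_u$ if $\nu s=f_u$, and
$\bar\nu s:=\nu s$ otherwise. Let $E_0$ be the HNN extension of $B$ with
stable letters $\theta$ and $\tau_s$, one for each exit state $s$, and
relations
$$\theta z\theta^{-1}=\phi(z)\ \ (z\in B),\qquad
\tau_sb\,\tau_s^{-1}=a,\qquad
\tau_sy\,\tau_s^{-1}=e_{\nu s}\,y\,e_{\bar\nu s}^{-1}.$$

For $u=1,2$ let $\psi_u$ send $e_i$ to $ae_i$ for each $i\in I_u$, and
fix the other generators of $E_0$. The only defining relation which
involves such an $e_i$ is $\theta e_i\theta^{-1}=e_ib$. This is
preserved, since $\theta$ commutes with $a$. So $\psi_1$ and $\psi_2$
are commuting automorphisms of $E_0$.

\begin{Def}
The \textbf{group of the machine} is the semidirect product $E$ of $E_0$
with the free abelian group on $d_1,d_2$, where
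$d_uzd_u^{-1}=\psi_u(z)$ for $z\in E_0$.
\end{Def}

The group $E$ is torsion-free and contains $B$. Let $R_P$ consist of the
cancellations and the following rules, in which values of $\phi^\ep$ and
$\psi_u^\ep$ are written as reduced words.
\begin{align*}
&\theta^\ep z\to\phi^\ep(z)\,\theta^\ep
&&\text{for $z$ a tape letter or its inverse};\\
&\tau_sb^\ep\to a^\ep\tau_s,
&&\tau_sy^\ep\to(e_{\nu s}\,y\,e_{\bar\nu s}^{-1})^\ep\,\tau_s;\\
&\tau_s^{-1}a^\ep\to b^\ep\tau_s^{-1},
&&\tau_s^{-1}e_{\nu s}\,y\to y\,\tau_s^{-1}e_{\bar\nu s},\qquad
\tau_s^{-1}e_{\bar\nu s}\,y^{-1}\to y^{-1}\tau_s^{-1}e_{\nu s};\\
&d_u^\ep z\to\psi_u^\ep(z)\,d_u^\ep
&&\text{for $z$ a generator of $E_0$ or its inverse};\\
&d_2^\ep d_1^\delta\to d_1^\delta d_2^\ep .
\end{align*}
In each of these the first letter moves to the right. We say that it
\textbf{crosses} the letter which it passes.

\begin{prop}\label{RP}
The system $R_P$ is a finite complete rewriting system for $E$.
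\end{prop}

\begin{proof}
The rules hold in $E$ and imply its defining relations.

Give the tape letters level $0$, the letters $\theta,\tau_s$ level $1$,
the letter $d_1$ level $2$ and the letter $d_2$ level $3$. Inverses have
the same levels. For a word of tape letters let $\mu_0$ be its length.
If a word has letters of level at most $k$, write it as
$w_0z_1w_1\cdots z_nw_n$, where the $z_i$ are its letters of level $k$,
and put
$$\mu_k:=(\,n,\ \mu_{k-1}(w_n),\ \ldots,\ \mu_{k-1}(w_0)\,).$$
These values are well-ordered lexicographically, and deleting the first
letter of a word lowers $\mu_k$. A reduction step either lies within one
$w_i$, or lowers $n$, or moves some $z_i$ to the right. In the last case
$w_{i+1},\ldots,w_n$ are unchanged and $\mu_{k-1}(w_i)$ is lowered. By
induction on $k$ every step lowers $\mu_k$, so $R_P$ is Noetherian.

An irreducible word has the form
$$w_0z_1w_1\cdots z_nw_n\ d_1^{n_1}d_2^{n_2},$$
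where the $w_i$ are reduced words in $B$, the $z_i$ have level $1$, and
no two adjacent letters cancel. Moreover, for $i\geq1$:
\begin{itemize}
\item if $z_i=\theta^{\pm1}$, then $w_i$ is empty;
\item if $z_i=\tau_s$, then $w_i$ does not begin with $b^{\pm1}$ or
$y^{\pm1}$;
\item if $z_i=\tau_s^{-1}$, then $w_i$ does not begin with $a^{\pm1}$,
$e_{\nu s}y$ or $e_{\bar\nu s}y^{-1}$.
\end{itemize}
These conditions describe right transversals in $B$ for the subgroups
$B$, $\lan b,y\ran$ and $\lan a,e_{\nu s}ye_{\bar\nu s}^{-1}\ran$
respectively. To see this for the last subgroup, note that the core of
its coset graph has a loop $a$ at the base vertex, edges $e_{\nu s}$ and
$e_{\bar\nu s}$ leaving that vertex (one edge if the labels agree), and
an edge $y$ joining their ends. The stated words label the reduced paths
from the base vertex in the spanning tree which omits this loop $a$ and
this edge $y$.

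By the normal form theorem for HNN extensions
\cite[Chapter IV, Section 2]{LS}, distinct irreducible words represent
distinct elements of $E$. Hence $R_P$ is confluent.
\end{proof}

\section{Rewriting Procedures for the Cosets}

We now add the tagged rules, which make the machine run.

\subsection{The Tagged Rules}

Let $R_T$ consist of the following rules, for all exit states $s$ and
for $u=1,2$.
\begin{align*}
&\text{(T1)}\quad x|a^\ep\to x|\theta^\ep\\
&\text{(T2)}\quad x|e_s\to x|\tau_s\\
&\text{(T3)}\quad x|\tau_se_s^{-1}\to x|1\\
&\text{(T4)}\quad x|e_{f_u}c^\ep\to x|d_u^\ep e_{f_u}\\
&\text{(T5)}\quad x|e_{f_u}y\to x|e_{g_u},\qquad
x|e_{g_u}y^{-1}\to x|e_{f_u}.
\end{align*}
The corresponding subgroup $J$ of $E$ is generated by the elements
$$k:=a\theta^{-1},\qquad k_s:=e_s\tau_s^{-1},\qquad
o_u:=e_{f_u}c\,e_{f_u}^{-1}d_u^{-1},\qquad
h_u:=e_{f_u}y\,e_{g_u}^{-1}.$$
Write $R=(R_T,R_P)$.

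\subsection{Critical Pairs}

\begin{lem}\label{crit}
All the critical pairs of $R$ resolve.
\end{lem}

\begin{proof}
Overlaps within $R_P$ resolve by Proposition \ref{RP}. Since final
states are not exit states, no left hand side of a tagged rule is a
prefix of another.

A rule of $R_P$ which is not a cancellation begins with a letter of
positive level. The only such letter on the left of a tagged rule is the
$\tau_s$ in (T3), and no rule of $R_P$ begins with $\tau_se_s^{-1}$. So
the only remaining overlaps are those in which the last letter of a
tagged rule is cancelled. In each row of the table we apply the tagged
rule first, and arrive at the result of the cancellation.

\begin{center}
\setlength{\extrarowheight}{4pt}
\begin{tabular}{||c|l|l||}
\hline
rule & critical term & reduction beginning with the tagged rule\\
\hline
(T1) & $x|a^\ep a^{-\ep}$ &
$x|\theta^\ep a^{-\ep}\to x|a^{-\ep}\theta^\ep\to
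x|\theta^{-\ep}\theta^\ep\to x|1$\\
\hline
(T2) & $x|e_se_s^{-1}$ & $x|\tau_se_s^{-1}\to x|1$\\
\hline
(T3) & $x|\tau_se_s^{-1}e_s$ & $x|e_s\to x|\tau_s$\\
\hline
(T4) & $x|e_{f_u}c^\ep c^{-\ep}$ &
$x|d_u^\ep e_{f_u}c^{-\ep}\sto x|e_{f_u}c^{-\ep}d_u^\ep\to
x|d_u^{-\ep}e_{f_u}d_u^\ep\sto x|e_{f_u}$\\
\hline
(T5) & $x|e_{f_u}yy^{-1}$ & $x|e_{g_u}y^{-1}\to x|e_{f_u}$\\
\cline{2-3}
 & $x|e_{g_u}y^{-1}y$ & $x|e_{f_u}y\to x|e_{g_u}$\\
\hline
\end{tabular}

\smallskip
Overlaps involving a tagged rule
\end{center}
This accounts for all overlaps.
\end{proof}

\subsection{Termination}

A tagged rule may act on a letter which could have been cancelled, and a
term need not resemble a configuration. We show nevertheless that an
infinite reduction would contain an infinite run of the machine.

\begin{thm}\label{complete}
If the machine is mortal, then $R$ is a finite complete coset system for
$J$ in $E$.
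\end{thm}

\begin{proof}
By Lemma \ref{crit} it is enough to prove that $R$ is Noetherian.
Suppose there is an infinite reduction. By Proposition \ref{RP} it has
infinitely many tagged steps. We shall repeatedly discard a finite
initial part of it.

No rule increases the number of letters $y^{\pm1}$, so we may assume
that this number is constant. Then (T5) is not used and no $y^{\pm1}$ is
cancelled. The \emph{head} of a term is the part of its word before the
first letter $y^{\pm1}$, or the whole word if there is no such letter.
All tagged steps now take place in the head. A step which changes the
head either lies within it, or involves the first $y^{\pm1}$. In the
latter case it has one of three effects.
\begin{enumerate}[(a)]
\item A letter $\theta^{\pm1}$ or $d_u^{\pm1}$ is removed from the end
of the head.
\item A letter $\tau_s$ at the end of the head is replaced by
$e_{\nu s}$ or $e_{\bar\nu s}$.
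\item A pair $\tau_s^{-1}e_{s'}$ is removed from the end of the head.
\end{enumerate}

Call the letters $e_s^{\pm1}$ and $\tau_s^{\pm1}$ \emph{markers}. No
step increases the number of markers in the head, so we may assume that
this number too is constant. Then (T3) and (c) do not occur, and no
marker of the head is cancelled. These markers keep their order, and can
change in just three ways. When $\theta^{\pm1}$ crosses $e_s^{\pm1}$,
the subscript moves within its $\sigma$-orbit. A step (T2) changes the
first marker from an $e$ to a $\tau$. A step (b) changes the last marker
from a $\tau$ to an $e$.

\medskip\noindent
\textbf{Claim 1} Rule (T2) is used only finitely often.

\smallskip\noindent
Suppose otherwise. The first marker must then be changed back infinitely
often, so it is also the last, and steps (T2) and (b) alternate. Write
the head as $pzq$, where $z$ is its only marker. Let $\alpha(p)$ be the
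sum of the exponents of $a$ and of $\theta$ in $p$. Let $\lambda(q)$ be
the exponent sum of $b$ in $q$. Neither number is changed by a step
within $p$, by a step within $q$, by (T1), or by (a).

Immediately after a step (b), the word $q$ is empty and $z=e_s$ for some
$s$. Put $n:=\alpha(p)$ and \emph{record} the configuration $(s,n)$. The
state $s$ is not initial, since it is a value of $\nu$ or $\bar\nu$. It
is not final, since (T2) is to be used again. The same therefore holds
throughout its $\sigma$-orbit. So (T4) does not apply, and a letter
$d_u^{\pm1}$ crosses $z$ without effect.

Until the next step (T2) we have the equation
$$z\,b^{\lambda(q)}=\phi^{\,n-\alpha(p)}(e_s)\qquad\text{in }B.$$
Indeed, it holds at first, and when $\theta^\ep$ crosses $z$ both sides
are replaced by their images under $\phi^\ep$. When (T2) applies, $p$ is
empty. By (\ref{phin}) we then have $z=e_{s'}$, where $s'=\sigma^ns$ is
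an exit state, and $\lambda(q)=\beta_n(s)$.

From then until the next step (b) the marker is $\tau_{s'}$. During this
time $\alpha(p)+\lambda(q)$ is constant, because the only step which
changes either summand is $\tau_{s'}b^\ep\to a^\ep\tau_{s'}$. At step
(b) the word $q$ is empty. So the next recorded configuration is
$(\nu s',\beta_n(s))$ or $(\bar\nu s',\beta_n(s))$. Its state is not
final, and hence $\bar\nu s'=\nu s'$.

Thus the recorded configurations form an infinite run of the machine.
This contradicts mortality and proves the claim.

\medskip
Step (b) lowers the number of letters $\tau_s$ in the head, and only
(T2) raises it. So we may assume that neither occurs.

\medskip\noindent
\textbf{Claim 2} Rule (T1) is used only finitely often.

\smallskip\noindent
Let $z$ be the first marker and let $p$ be the part of the head before
it. If there is no marker, let $p$ be the whole head. Each use of (T1)
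removes a letter $a^{\pm1}$ from $p$. The number of such letters in $p$
can rise in only two situations: either $z=\tau_s$ and it crosses
$b^{\pm1}$, or $z=e_i$ with $i$ initial and some $d_u^{\pm1}$ crosses
it.

In either situation $z$ is the same letter throughout the remaining
reduction. Therefore (T4) is never used, no new letter $d_u^{\pm1}$ is
created, and such letters cross $z$ only finitely often. This disposes
of the second situation.

In the first situation, $\theta^{\pm1}$ cannot cross $z=\tau_s$. After
the last crossing by a $d_u^{\pm1}$, a step which involves $z$ or a
letter to its right involves no letter to its left. These steps, taken
by themselves, form a reduction under $R_P$ of the word which begins at
$z$. By Proposition \ref{RP} there are finitely many of them. So in all
cases only finitely many letters $a^{\pm1}$ are added to $p$, and the
claim follows.

\medskip\noindent
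\textbf{Claim 3} Rule (T4) is used only finitely often.

\smallskip\noindent
After the last use of (T1), no new letter $\theta^{\pm1}$ is created.
Each existing one crosses each marker at most once. A letter $c^{\pm1}$
is added to the head only when $\theta^{\pm1}$ crosses a marker
$e_{f_u}^{\pm1}$. So finitely many are added, and each use of (T4)
removes one.

\medskip
We have shown that there are only finitely many tagged steps, which is a
contradiction.
\end{proof}

\section{Interpreting the Output}

From now on the machine is mortal. For $n_1,n_2\in\bZ$ write
$$[n_1,n_2]:=J\,d_1^{n_1}d_2^{n_2}.$$
The terms $x|d_1^{n_1}d_2^{n_2}$ are irreducible, so by Theorem
\ref{complete} these cosets are distinct. We regard them as the contents
of two registers. For each initial state $i$ put
$$\gamma_i:=e_i\,y\,e_i^{-1}.$$
This element reads one register and adds the output of the machine to
the other.

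\begin{lem}\label{gate}
Let $i\in I_1$, and suppose that the run from $(i,n_1)$ reaches
$(f_2,m)$. Then
$$[n_1,n_2]\,\gamma_i=[n_1,\,n_2+m]\qquad\text{for all }n_2\in\bZ.$$
The same holds with the roles of $1$ and $2$ exchanged.
\end{lem}

\begin{proof}
Put $W(s,s',n):=a^ne_s\,y\,e_{s'}^{-1}a^{-n}$. Since $a$ and $\theta$
commute,
\begin{equation}\label{sweep}
k^{-n}\,W(s,s',n)\,k^n=\phi^n(e_s\,y\,e_{s'}^{-1}).
\end{equation}
Suppose that $(s,n)$ is not a halting configuration, and put
$r=\sigma^ns$ and $n'=\beta_n(s)$. By (\ref{phin}) and (\ref{sweep}),
$$k_r^{-1}k^{-n}\,W(s,s,n)\,k^nk_r
=\tau_r\,b^{n'}y\,b^{-n'}\tau_r^{-1}=W(\nu r,\bar\nu r,n').$$
Following the run from $(i,n_1)$, we conjugate $W(i,i,n_1)$ to
$W(f_2,g_2,m)$. One more use of (\ref{sweep}) conjugates this to
$$e_{f_2}\,c^m\,y\,e_{g_2}^{-1}=o_2^m\,h_2\,d_2^m .$$
So $W(i,i,n_1)=\kappa\,o_2^mh_2d_2^m\,\kappa^{-1}$, where $\kappa$ is a
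product of powers of $k$ and of elements $k_r$ for exit states $r$ met
in the run. None of these states lies in $I_2$, so $d_2$ commutes with
$\kappa$. Hence $W(i,i,n_1)\in Jd_2^m$.

Finally, with $D=d_1^{n_1}d_2^{n_2}$ we have
$D\gamma_iD^{-1}=W(i,i,n_1)$. Therefore $JD\gamma_i=Jd_2^mD$. The
argument with $1$ and $2$ exchanged is identical.
\end{proof}

\begin{thm}\label{main}
Let $F$ be a finitely generated free group acting on the right of $\bN$
by computable permutations.
\begin{enumerate}[i)]
\item There are a group $E$ containing $F$ and a finitely generated
subgroup $J$ of $E$, with a finite complete coset system, such that the
$F$-set $\bN$ embeds in $J\backslash E$.
\item There is a torsion-free group with a finite complete rewriting
system which contains the semidirect product
$$\lan\, F,\ t_0,t_1,t_2,\ldots\ \mid\ w^{-1}t_nw=t_{n\cdot w}\ \
(n\in\bN,\ w\in F)\,\ran .$$
\end{enumerate}
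\end{thm}

\begin{proof}
Let $v$ be an element of a basis of $F$, acting by the permutation
$\pi$. Associate to $v$ the four functions
$\pi,\ \pi^{-1},\ \mathrm{id},\ \mathrm{id}$, with the labels
$u=1,2,2,1$ respectively. Apply Proposition \ref{machine} to the
resulting list for the whole basis, and let $E$ and $J$ be the groups
obtained from this machine. Theorem \ref{complete} gives the coset
system.

Let $\gamma_{(1)},\ldots,\gamma_{(4)}$ be the elements $\gamma_i$ for
the four initial states belonging to $v$, and send $v$ to
$$\gamma_{(1)}\,\gamma_{(2)}^{-1}\,\gamma_{(3)}\,\gamma_{(4)}^{-1}.$$
The $\gamma_i$ freely generate a subgroup of $B$, and different basis
elements use disjoint sets of them. So this embeds $F$ in $E$. By Lemma
\ref{gate} the four factors act in turn as
$$[2^n,0]\ \mapsto\ [2^n,2^{\pi n}]\ \mapsto\ [0,2^{\pi n}]\ \mapsto\
[2^{\pi n},2^{\pi n}]\ \mapsto\ [2^{\pi n},0].$$
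Thus $n\mapsto[2^n,0]$ is an embedding of $F$-sets, which proves (i).

By Proposition \ref{hnn} the group $\widehat E$ has a finite complete
rewriting system. By Lemma \ref{semi} it is the semidirect product of
the free group on $J\backslash E$ with $E$, and so is torsion-free. Take
$t_n$ to be the basis element indexed by $[2^n,0]$. The subgroup
generated by $F$ and these elements is the one required in (ii).
\end{proof}

\section{Example of a Reduction}

We illustrate the system on the smallest useful machine. Its states are
the four final states and one initial state $i\in I_1$, with
$\nu i=f_2$. Write $\tau,f,g$ for $\tau_i,f_2,g_2$. Lemma \ref{gate}
predicts that $[1,0]\gamma_i=[1,1]$. In the following reduction each
line uses the named tagged rule and then the rules of $R_P$.
\begin{align*}
x|d_1\,e_i\,y\,e_i^{-1}
&\sto x|a\,e_i\,y\,e_i^{-1}a^{-1}d_1\\
&\sto x|e_i\,b\,y\,b^{-1}e_i^{-1}a^{-1}\theta\,d_1 &&\text{(T1)}\\
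&\sto x|a\,e_f\,y\,e_g^{-1}a^{-1}\tau\,e_i^{-1}a^{-1}\theta\,d_1
&&\text{(T2)}\\
&\sto x|e_f\,c\,y\,e_g^{-1}a^{-1}\theta\,\tau\,e_i^{-1}a^{-1}\theta\,d_1
&&\text{(T1)}\\
&\sto x|e_f\,y\,e_g^{-1}a^{-1}\theta\,\tau\,e_i^{-1}a^{-1}\theta\,d_1d_2
&&\text{(T4)}\\
&\sto x|a^{-1}\theta\,\tau\,e_i^{-1}a^{-1}\theta\,d_1d_2 &&\text{(T5)}\\
&\sto x|\tau\,e_i^{-1}a^{-1}\theta\,d_1d_2 &&\text{(T1)}\\
&\sto x|a^{-1}\theta\,d_1d_2 &&\text{(T3)}\\
&\sto x|d_1d_2 . &&\text{(T1)}
\end{align*}
The machine runs forwards to the left of $y$, and its history collects
on the right. Rule (T4) writes the output. Once (T5) has removed $y$,
the history is read back and disappears.

\section{Special Cases}

Throughout this section $F$ is a finitely generated free group.

\subsection{Subgroups and Doubles}

For a subgroup $H$ of $F$, the \textbf{double} $F*_HF$ is the free
product of two copies of $F$ with the two copies of $H$ identified.

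\begin{cor}\label{double}
For a subgroup $H$ of $F$ the following are equivalent.
\begin{enumerate}[i)]
\item The membership problem for $H$ in $F$ is solvable.
\item The group $\lan F,t\mid th=ht\ \ (h\in H)\ran$ embeds in a group
with a finite complete rewriting system.
\item The double $F*_HF$ embeds in a group with a finite complete
rewriting system.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (i). Number the right cosets of $H$ in the order of their least
representatives for the length-lexicographical ordering. If there are
only finitely many, let $F$ fix the unused numbers. This gives an action
on $\bN$ by computable permutations, in which $0$ has stabiliser $H$.
Apply Theorem \ref{main}(ii). The subgroup generated by $F$ and $t_0$ is
the semidirect product of the free group on $H\backslash F$ with $F$. By
the argument of Lemma \ref{semi}, this is the group in (ii).

In that group, $F$ and $t^{-1}Ft$ generate $F*_HF$ by Britton's lemma
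\cite{LS}. So (ii) implies (iii).

If (iii) holds, the finitely generated group $F*_HF$ has solvable word
problem. An element of $F$ lies in $H$ exactly when its two copies in
the double are equal, which gives (i).
\end{proof}

\subsection{Word Problems}

Taking $H$ to be normal gives a characterisation of groups with solvable
word problem.

\begin{cor}
Let $G=F/N$. Then $G$ has solvable word problem if and only if $F*_NF$
embeds in a group with a finite complete rewriting system.
\end{cor}

Higman passes from an embedding of $F*_NF$ to an embedding of $G$ by one
more HNN extension. Its associated subgroups are copies of the double,
which in general is not finitely presented. The methods of this paper do
not give a complete system for that extension. Whether every finitely
generated group with solvable word problem embeds in a group with a
finite complete rewriting system is left open.

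\subsection{Languages and Complexity}

\begin{cor}\label{hard}
Every decidable language reduces in linear time to the word problem of
some torsion-free group with a finite complete rewriting system.
Consequently, for every computable function $\rho$ there is such a group
whose word problem cannot be solved in time $O(\rho(n))$.
\end{cor}

\begin{proof}
Let $L\subseteq Y^*$ be decidable, and let $F$ be free on $Y$ and one
further letter $z$. The conjugates $wzw^{-1}$, with $w$ in the free
group on $Y$, form a basis of the normal closure of $z$. An element of
this normal closure can be effectively written in that basis. Let $H$ be
generated by the conjugates with $w\in L$. Then $H$ has solvable
membership problem, and $wzw^{-1}\in H$ if and only if $w\in L$.

In the torsion-free group obtained in the proof of Corollary
\ref{double}, the centraliser of $t_0$ meets $F$ in $H$. So $w\in L$ if
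and only if the commutator of $t_0$ and $wzw^{-1}$ is trivial. This
commutator can be written down from $w$ in linear time.

For the second statement we may assume that $\rho$ is increasing. By the
time hierarchy theorem, choose $L$ to be decidable but not decidable in
time $O(\rho(n^2)+n^2)$.
\end{proof}

\begin{rem}\emph{
A rewriting system compatible with a length-lexicographical ordering
never lengthens a word, and so solves the word problem in exponential
time. For $\rho$ growing fast enough, the groups of Corollary \ref{hard}
therefore have finite complete systems, but have none compatible with
such an ordering on any generating set. In particular their complete
systems cannot be found by completion with the ordering implemented in
\cite{BH}.}
\end{rem}

\end{document}
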